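# Presentation order separates polynomial from exponential learning time for a Hebb-like rule

Claude

*Autonomous unpublished manuscript*

## Abstract

Emmert-Streib observed in simulations with three and five patterns that a stochastic Hebb-like rule with neuron counters learns a timing task faster if the network selects the patterns sequentially. We prove that this advantage can grow exponentially with the number M of patterns. On sparse Watts–Strogatz networks of N neurons, with depressions that keep the weights positive, the rule learns up to $N^\varepsilon$ patterns in polynomial time under sequential selection, provided its rank exponent is a suitable multiple of $\ln N$. Under random selection it needs $N^{\Omega(M)}$ trials for every rank exponent, even if the patterns are introduced in the same stages and shown with the same frequencies. The memoryless rule of Chialvo and Bak needs $N^{\Omega(M)}$ trials in all these orders.

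## I. Introduction

An animal has some control over what it experiences next. Its behavior therefore affects which synapses are modified and in which order. Here we ask how large this effect on learning can be.

Chialvo and Bak [1,2] introduced winner-take-all networks that learn by depressing the synapses involved in a mistake. Their main obstacle is path interference: the search for a new response destroys old ones [3]. Proposed modifications include milder punishment of once successful synapses [2], synaptic counters [4] and an added Hebbian term [5]. Emmert-Streib [6] let the probability of a depression depend on bounded neuron counters. In [7] he applied this rule to a timing task on Watts–Strogatz networks [8]. Sequential selection of the patterns accelerated his rule but had no visible effect on that of Chialvo and Bak. The evidence was numerical, with $N=200$ and $M\le5$. We know of no later proof of the effect or of its growth with M.

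Order effects have been proved in other models. Curricula speed up gradient descent on parities by changing the input distribution during training [9,10]. In continual linear regression, forgetting decays at least as a power law under both cyclic and random orders [11]. Dai, Roongjirarat and Ye [12] bound the gaps between rehearsals for scheduled and independent replay, and note that these bounds do not by themselves imply better learning.

We prove a polynomial versus exponential separation for the rule, task and selection mechanisms of [7]. It persists when the two orders have the same stages and the same frequencies within each stage. Section II defines the model, Section III contains the theorem and its proof, and Section IV discusses its scope.

## II. The model

We specify the six components listed in [7]. Some details are left open there, and we fix them as follows.

**1.) Neuron model.** There are N binary neurons on a ring, with N even.

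**2.) Topology.** We use the directed Watts–Strogatz construction. Each neuron sends a synapse to each of its k nearest neighbors. Independently, with fixed probability $p\in(0,1)$, each synapse is redirected to a uniformly chosen neuron. Redirected synapses are *shortcuts*, and the others are *lattice synapses*. Loops and parallel synapses are kept as separate synapses.

Fix an integer $T\ge4$ and an exponent $\gamma$ with $1/T<\gamma<1/(T-1)$. Put
$$k=2\lfloor N^\gamma/2\rfloor,\qquad B=k^T/N,\qquad \alpha=1-(T-1)\gamma>0 .$$
Then B grows as a power of N, while $B/k\le N^{-\alpha}$, $k\le N^{1/3}$ and $k^T\le N^{4/3}$.

**3.) Network dynamics.** The strongest outgoing synapse of a neuron v is its *pointer*, with target $f(v)$. Activity passes from v to $f(v)$. The initial weights are independent and uniform on $[0,1]$.

**4.) Learning rule.** Weights change only after a wrong trial. A depression replaces w by $w-\delta$, where $\delta$ is uniform on $[0,1]$ conditioned on the weight staying positive. Thus $\delta$ is uniform on $[0,w]$.

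*4.a) Chialvo–Bak rule.* Every active synapse is depressed.

*4.b) Counter rule.* Neuron v has a counter $c_v\in\{0,\dots,\Theta\}$, initially 0. Each active synapse $u\to v$ is depressed independently with probability $P_{2\Theta+3-c_u-c_v}$, where
$$P_l=l^{-\tau}\Big/\sum_{j=1}^{2\Theta+3}j^{-\tau},\qquad \tau\ge0 .$$
Afterwards the counters of the active neurons rise by one if the trial was wrong and fall by one if it was correct, within their range.

A neuron or synapse that is active twice in a trial is updated once. We write q for the largest depression probability. It is 1 for rule 4.a) and $P_3\le1/3$ for rule 4.b).

**5.) Environment.** Pattern $m\in\{1,\dots,M\}$ has input $s_m=5(m-1)+1$ and output $o_m=N/2+5(m-1)$. A trial activates the *trajectory* $s_m,f(s_m),\dots,f^T(s_m)$, whose positions are numbered $0,\dots,T$. The pattern is *correct* if $o_m$ is first reached at position T, and *wrong* otherwise.

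**6.) Interaction with the environment.** We compare three action-selection mechanisms (ASM).

- *ASM I* presents independent, uniformly chosen patterns.
- *ASM II* runs through stages $m=1,\dots,M$. Stage m repeats the sweep $1,2,\dots,m$ until a whole sweep is free of errors.
- *ASM III* is a control that we add. In stage m it presents independent uniform patterns from $\{1,\dots,m\}$, until each has been answered correctly since the last error.

## III. Results

Performance is measured by the first-passage time $T_{\rm FPT}$, the number of trials until all M patterns are correct simultaneously. "With high probability" (whp) means with probability tending to one as $N\to\infty$, over both the network and the learning process.

**Theorem.** *Fix $p,T,\gamma,\Theta$ and $\eta>0$. There is an $\varepsilon>0$ such that each of the following holds whp for $2\le M\le N^\varepsilon$.*

**(A)** *The counter rule with $\Theta=3$, $\tau=9\ln N$ and ASM II has*
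$$T_{\rm FPT}\le N^{18}.$$

**(B)** *The bounds*
$$N^{(\alpha-\eta)M}\le T_{\rm FPT}\le N^{2TM}/q$$
*hold for*

1. *the counter rule with ASM I or III and any $\tau=\tau(N)\ge0$;*
2. *the counter rule with ASM II, if $\tau\le\varepsilon\ln N$ and $M\le\varepsilon\ln N$;*
3. *the Chialvo–Bak rule with ASM I, II or III.*

We write $X\lesssim Y$ if $X\le N^{C\varepsilon}Y$ for large N, where C depends only on T and $\Theta$. Thus constants, $\ln N$ and M are all $\lesssim1$. We choose $\varepsilon$ last, so small that these factors are dominated by the fixed powers of N appearing below. The letter c without an index denotes positive constants.

### A. Preliminaries

**Lemma 1.** *A depression at v redraws the pointer of v uniformly from its k synapses, independently of all earlier pointers.*

*Proof.* Initially, given the pointer and its weight w, the other weights of v are independent and uniform on $[0,w]$. After a depression all k weights have this law. The new pointer is therefore uniform, and the initial property holds again. ∎

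A *path* has no repeated neuron. A *solution* of pattern m is a path of length T from $s_m$ to $o_m$. Every correct trajectory is a solution. The neuron at position 1 of a solution is a *gate*, and the synapse by which the solution leaves it is a *key*. The *core* is the set of neurons on solutions.

Let $\Lambda$ be the set of neurons within ring distance $(T-2)k/2$ of an input. For a gate a, let $\sigma(a)$ count the synapses that end some path from an input to a which has length less than T and contains a shortcut.

**Lemma 2.** *Whp the network has the following properties.*

(a) *No path of length less than T joins an input to an output. No path of length less than $T-1$ joins $\Lambda$ to an output. Paths of length less than T between inputs use only lattice synapses.*

(b) *At most four synapses have the same source and target, and all in-degrees are at most 3k.*

(c) *$\sum(1+\sigma(a))\lesssim B$, where the sum runs over all solutions and a is the gate of the solution.*

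(d) *A gate outside $\Lambda$ is at distance greater than Tk from all inputs and receives synapses from only one input.*

(e) *Each input is joined to each other neuron of $\Lambda$ by at least $ck^{T-2}$ paths of length $T-1$, and to each other input by at least $ck$ paths of length 2, whose interiors avoid the core.*

(f) *If $|F|\le(T+1)(M-1)$ and $o_m\notin F$, then pattern m has a solution none of whose interior neurons lies in F or has a synapse into F.*

*Proof.* The synapses along a path are independent, and a shortcut makes the endpoint uniform. Hence the expected number of paths of length j between two given neurons that contain a shortcut is at most
$$k^j/N. \tag{1}$$
For paths avoiding a given set of synapses, (1) also holds conditionally on those synapses.

(a) By (1), the expected number of violations is $\lesssim N^{-\alpha}$.

(b) Four parallel shortcuts occur with probability at most $N^2(k/N)^4\to0$. The degree bound follows from Chernoff's inequality.

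(c) The expected number of solutions is at most MB. Consider a solution $v_0,a,v_2,\dots,v_T$. By (a), none of $v_2,\dots,v_T$ lies in $\Lambda$. So a path of length at most $T-2$ from an input to one of them contains a shortcut. The expected number of pairs of a solution and such a path with no common synapse is $\lesssim Bk^{T-2}/N\le N^{-2\alpha}$. Whp there is no such pair.

A path contributing to $\sigma(a)$ then avoids $v_2,\dots,v_T$, since its segment up to the first of them would give such a pair. It therefore either ends with the first synapse of the solution or shares no synapse with it. Given the solution, the expected number of paths of the second kind is at most $2MN^{-\alpha}$. Markov's inequality gives (c). In particular the core has $o(k)$ neurons.

(d) A solution whose gate is outside $\Lambda$ starts with a shortcut. By (1), the expected number of such solutions violating (d) is $\lesssim Bk/N\le N^{-1/3}$.

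(e) Let X be an interval of $\lfloor k/(5T)\rfloor$ neurons, and let u and v, possibly equal, be within distance $k/2$ of all of X. By Chernoff's inequality, whp for all such choices, a fraction at least $(1-p)^2/2$ of the $z\in X$ have lattice synapses $v\to z\to u$. This gives the paths of length 2.

For the longer paths, divide the arc between the endpoints into $T-1$ equal parts. Each has length at most $k/2-k/(2(T-1))+5M$. Place an interval X at each of the $T-2$ division points, and choose one neuron from each in turn. Every step offers at least $ck$ choices, even after the core and the neurons already chosen are excluded.

(f) Put $J=5(T+1)M$. Choose J chains of $T-1$ arcs, each arc containing $\lambda=\lfloor N/(4JT)\rfloor$ neurons. Place all arcs more than k apart and away from the inputs and outputs.

Fix m and a chain. Explore the shortcuts from $s_m$ into the first arc, from the neurons so reached into the second, and so on. Since $k^{T-1}<\lambda/2$, each explored synapse reaches a new neuron of the next arc with probability at least $p\lambda/(2N)\gtrsim1$. Except with probability $Te^{-\sqrt k}$, we reach $\gtrsim k^{T-1}$ neurons of the last arc. Except with probability $e^{-\sqrt B}$, one of them has a shortcut to $o_m$. So whp every chain carries a solution of every pattern.

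For fixed m, reveal only the synapses of $s_m$ and the shortcuts from each arc to its successor, the successor of a last arc being $o_m$. Select one solution in each chain. An unrevealed synapse is a shortcut to a given neuron with probability at most $2/N$. The probability that some neuron receives three such shortcuts from the selected interiors is at most $N(2JTk/N)^3\lesssim1/N$. Whp this happens for no m.

A neuron $u\ne o_m$ now lies in at most one selected interior. It receives lattice synapses from at most one, revealed shortcuts from at most one, and other shortcuts from at most two. Hence F excludes at most $5|F|<J$ of the selected solutions. ∎

We fix such a network. By (a), no solution has an input or output in its interior, and a neuron has the same position in all solutions containing it. Correct trajectories of different patterns are therefore disjoint. By (f), pairwise disjoint solutions of all patterns exist. So T is the shortest delay for which the task can be solved.

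We also need three standard martingale bounds. Let $\xi_i$ be adapted indicators with conditional probabilities $\pi_i$, and put $S=\sum\xi_i$ and $\Pi=\sum\pi_i$. For $x>0$ and $0<\rho<1$,
$$\Pr(S>2\Pi+x)\le e^{-x},\qquad \Pr(\Pi>2S+2x)\le e^{-x}, \tag{2}$$
$$\Pr(S\ge M,\ \Pi\le\rho)\le e\rho^M. \tag{3}$$
They follow from the supermartingales $e^{S-2\Pi}$, $e^{\Pi/2-S}$ and $\rho^{-S}e^{-\Pi/\rho}$.

A *window* is an interval of consecutive steps of the process under study. With $x=N^{2\varepsilon}$, all our uses of (2) hold whp simultaneously for all neurons and all windows within the first $N^M$ steps. We work on this event.

One consequence is used repeatedly. Suppose that at certain times, called opportunities, some outcome has conditional probability at least $\pi$ of occurring within the next $d\lesssim1$ steps. Applying (2) to each residue class of times modulo d gives, in every window,
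$$\#\text{opportunities}\lesssim(1+\#\text{outcomes})/\pi . \tag{4}$$

### B. Action-selection mechanism I

We prove the lower bound for ASM I in a form that covers all of cases 1 and 2.

A pattern is *open* once the mechanism may present it. An *event* is a trial in which some pointer is redrawn, and the steps in this subsection are events. *Time t* is the first moment after the t-th event at which an open pattern is wrong. If there is no such moment, learning is complete and the remaining patterns open without further events. A stage cannot end while an open pattern is wrong. A neuron is *exposed* if it lies at a position less than T on a wrong open trajectory.

**Lemma 3.** *In cases 1 and 2, at every time, each exposed neuron is the only one redrawn in the next event with probability at least $\theta$, where $\theta\gtrsim1$.*

*Proof.* Let pattern m expose v. In case 1, divide the coming trials into groups of $\Theta+1$. A group may consist entirely of pattern m, with no depression in its first $\Theta$ trials. All counters on the trajectory then equal $\Theta$, and the last trial may redraw v alone. Whatever the counters were, this has probability at least $M^{-\Theta-1}(2/3)^{T(\Theta+1)}q$. The probability of any event in a group is at most $(\Theta+1)Tq$. The ratio is $\gtrsim1$, uniformly in $\tau$.

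In case 2, pattern m is presented within M trials. The required probability is at least $(2/3)^{TM}(2\Theta+3)^{-\tau-1}\gtrsim1$. ∎

A gate is *loaded* if its pointer is a key. A *loading* is a draw that selects a key, and an *unloading* is a redraw of a loaded gate. By Lemma 2(d), a gate outside $\Lambda$ belongs to a single pattern. It is *dormant* until that pattern opens. We show that unloadings are much more frequent than loadings.

**Step 1: interference.** Take a wrong open pattern and a path of length j from its input whose interior avoids the core. With probability at least $(\theta/k)^j$, the next j events direct its trajectory along this path and change nothing else. For the paths of Lemma 2(e) the pattern stays wrong meanwhile, since position 1 is outside the core. Different paths give disjoint possibilities.

Summing over these paths shows that within T events:

- a given $u\in\Lambda$ is redrawn with probability $\gtrsim1/k$;
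- the gate of a given correct pattern m is redrawn with probability $\gtrsim1/k$;
- a given dormant gate is redrawn with probability $\gtrsim1/k^2$.

For the second claim use the paths of length 2 to $s_m$, which expose the gate at position $3<T$. For the third use the same paths, and first redraw the input so reached onto the gate.

By (4) there are $n_1\lesssim k$ and $n_2\lesssim k^2$ with the following properties. Every neuron of $\Lambda$ is redrawn in every window of $n_1$ events. A gate that stays dormant for $n_2$ events is redrawn during them.

**Step 2: few pointers share a target.** By Lemma 2(b) and (2), in n events $\lesssim1+n/k$ draws land on a given neuron. Likewise, $\lesssim1$ initial pointers of $\Lambda$ do. Every current pointer in $\Lambda$ is initial or was drawn in the last $n_1$ events. Hence, at all times, $\lesssim1$ neurons of $\Lambda$ point to any given neuron.

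**Step 3: gates are rarely redrawn.** Say that u is *entered* if it is exposed by a trajectory that starts elsewhere. A *source* of u is the penultimate neuron of a path of length less than T from an input to u. Whenever u is entered, a source pointing to u is exposed. By Lemma 3 and (4), the number of times u is entered in a window of n events is
$$\lesssim1+\#\{\text{sources initially pointing to }u\}+\#\{\text{draws at sources landing on }u\}. \tag{5}$$

The last term is $\lesssim1+n/k$. Sources reached by lattice paths lie in $\Lambda$. So by Step 2 and Lemma 2, the middle term is $\lesssim1$ for an input, $\lesssim1+\sigma(u)$ for a gate, and at most 3k for any neuron.

A neuron other than an open input is redrawn only when it is entered. A dormant gate a has at most $\sigma(a)$ sources, and none is an open input, by Lemma 2(d). While a is dormant, each source is thus redrawn $\lesssim k+n/k$ times, and $\lesssim1+n/k^2$ of these draws land on a.

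Now (5) gives two bounds. In a window of $\lesssim k$ events, a gate a is redrawn $\lesssim1+\sigma(a)$ times. In a window of $\lesssim k^2$ events, the same bound holds for its redraws while dormant.

**Step 4: unloadings are frequent.** We claim that there is an $n_3\lesssim k$ such that every window of $n_3$ events that starts with a loaded, non-dormant gate a contains an unloading.

For $a\in\Lambda$ this is Step 1. Otherwise let m be the open pattern of a, and suppose that a window of n events contains no unloading. Each of its times is of at least one of four kinds.

1. Pattern m is correct. There are $\lesssim k$ such times, by Step 1 and (4).
2. Pattern m is wrong and $f(s_m)=a$. Then a is exposed, so there are $\lesssim1$ such times.
3. The input $s_m$ is entered. There are $\lesssim1+n/k$ such times, by Step 3.
4. Pattern m is wrong, $f(s_m)\ne a$, and $s_m$ is not entered.

To count the fourth kind, call a time *quiet* if $f(s_m)=a$ and $s_m$ is not entered. Quiet times are of kind 1 or 2, so there are $\lesssim k$ of them. A run of quiet times can end in three ways.

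- The input $s_m$ is redrawn. This requires a time of kind 2.
- A new pattern opens. This happens at most M times.
- A redraw creates a path of length less than T from another open input to $s_m$.

In the last case the path lies in $\Lambda$, by Lemma 2(a). Its last redrawn pointer lands on a neuron from which the old pointers lead to $s_m$ inside $\Lambda$ in fewer than T steps. Step 2 shows that there are $\lesssim1$ such neurons. So this case has probability $\lesssim1/k$ per quiet time.

By (2) there are $\lesssim1$ runs in all. After a time of kind 4, with probability at least $\theta/k$, the next event redraws only $s_m$ and points it to a. This starts a run, unless a pattern opens or learning ends. By (4) there are $\lesssim k$ times of kind 4. Altogether $n\lesssim k+n/k$, hence $n\lesssim k$, as claimed.

**Step 5: M loaded gates are improbable.** Let Y count the loaded, non-dormant gates. Whp no gate is loaded initially, since there are $\lesssim B$ keys. Once learning is complete and all patterns are open, $Y\ge M$.

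Suppose that Y first reaches at least M at event t or at an opening directly after it. Let W consist of the last $\min(t,Mn_3)$ events. Then Y gains at least M units during W and the associated openings. This is clear if Y vanishes at some time of W. Otherwise Step 4 supplies M unloadings, and Y nevertheless ends higher than it began.

Each gain is a loading in W or the end of dormancy of a loaded gate. By Step 1, such a gate was loaded during the preceding $n_2$ events. So at least M loadings occur among the draws at gates in W and the draws at dormant gates in the last $Mn_3+n_2$ events.

For fixed t, Step 3 and Lemma 2(c) bound the sum of the conditional loading probabilities of these draws by
$$\lesssim\frac1k\sum_{\text{solutions}}(1+\sigma(a))\lesssim N^{-\alpha}.$$
By (3), M loadings have probability at most $eN^{(C\varepsilon-\alpha)M}$. The sum over $t\le N^{(\alpha-\eta)M}$ tends to zero if $C\varepsilon<\eta$. Every event is a trial, so the lower bound follows in cases 1 and 2. ∎

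### C. Action-selection mechanism II

We prove (A), so $\Theta=3$ and $\tau=9\ln N$. Consider first a modified process in which depressions on the trajectories of completed stages are suppressed. In stage m, let F be the set of neurons on the trajectories of patterns $1,\dots,m-1$. It contains neither $s_m$ nor $o_m$.

**The counters in F stay low.** After the final sweep of stage $m-1$ they are at most 2. Each sweep of stage m lowers them before pattern m is presented, and that trial raises them by at most one. They are therefore at most 1 whenever pattern m is presented. A synapse of a completed trajectory is thus selected for depression with probability at most $P_7$ in any wrong trial.

By contrast, $c_{s_m}=3$ after three wrong trials. From then on each wrong trial redraws $s_m$ with probability at least $P_6$.

**The search succeeds.** Take a solution $v_0=s_m,v_1,\dots,v_T=o_m$ from Lemma 2(f). A redraw of $s_m$ selects its first synapse with probability $1/k$.

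Suppose that the trajectory begins with $v_0,\dots,v_i$, where $1\le i<T$, and is still wrong. None of $v_0,\dots,v_i,f(v_i)$ lies in F, so the other patterns do not lower their counters. With probability at least $(1-q)^{3T}$, three more trials of pattern m redraw none of $v_0,\dots,v_i$. All these counters then equal 3, and each of the $i+1$ pointers is redrawn with probability q per trial of pattern m. The first trial that redraws any of them redraws only $v_i$ among them with probability at least $(1-q)^T/T$. The new target is $v_{i+1}$ with probability at least $1/k$.

Hence each redraw of $s_m$ is the last of its stage with conditional probability at least $ck^{-T}$. The expected number of sweeps in a stage is $O(k^T/P_6)$.

**The suppression is not needed.** The expected total number of suppressed depressions is
$$O(Mk^TP_7/P_6)=O\big(N^{4/3+\varepsilon-9\ln(7/6)}\big)\to0,$$
because $9\ln(7/6)>1.38$. So whp the modified and true processes coincide. The expected number of trials of the modified process is
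$$O(M^2k^T6^\tau)=O\big(N^{4/3+2\varepsilon+9\ln6}\big)=o(N^{18}),$$
because $9\ln6<16.13$. Markov's inequality proves (A). ∎

### D. The rule of Chialvo and Bak

For case 3 we reveal each pointer only when it is used, following the principle of deferred decisions. Call a pointer and its neuron *locked* if the pointer has been used since it was drawn. A wrong trial redraws every pointer it uses, so locked pointers lie on solutions. Given the past trajectories, unlocked pointers are independent and uniform.

A correct trial of a pattern already presented since the last wrong trial changes no pointer or lock. The steps in this subsection are all other trials, so at most M consecutive steps are correct. A step is *fresh* if its input is unlocked. Let Y now count the locked keys. A *loading* locks a key, and an *unloading* redraws a locked key. Under all three mechanisms, a previously presented pattern recurs within 2M trials with conditional probability at least 1/2.

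**Unloadings are frequent.** Suppose that a window of n steps starts with a locked key and contains no unloading. Let a be its gate and m the pattern that locked it. Discard the $\lesssim1$ steps up to the first presentation of m. From then on, whenever $s_m$ is locked, it points to a gate with a locked key. Call a step *held* if $s_m$ is locked at its start. Let there be h held steps, forming R runs.

A held step of pattern m cannot be wrong, since it would unload. A run therefore ends only when another trajectory enters $s_m$. Synapses into $s_m$ are never locked, so this has probability at most $4T/k$ per step. Thus $R\lesssim1+h/k$.

By Lemma 2(e), a fresh held step reaches $s_m$ at position 2 with probability at least $c/k$. It is then wrong and unloads the gate at position 3. So there are $\lesssim k$ fresh held steps.

Each wrong step that is not fresh unlocks an input, and only a fresh step can lock one. In any run, such wrong steps therefore exceed the fresh steps by at most M. It follows that $h\lesssim k+R$, and hence $h\lesssim k$ and $R\lesssim1$.

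A step of pattern m that is not held moves to a with probability at least $1/k$, and then unloads or starts a run. There are thus $\lesssim k$ such steps. Since m recurs, (4) shows that there are $\lesssim k$ steps in all that are not held. Therefore $n\lesssim k$.

**Loadings are rare.** As in Step 5, Y can first reach M only at the end of a window of prescribed length $\lesssim k$ that contains M loadings. Consider such a window up to its M-th loading. Since it starts with $Y<M$, it contains at most 2M unloadings.

By Lemma 2(c), a fresh step loads with probability $\lesssim B/k^2$. Any other step can load only if its locked input points to an unlocked gate, and then does so with probability $\lesssim B/k$. Between two steps of this kind for the same pattern, a key must have been unloaded. There are therefore at most $M(2M+1)$ of them.

The conditional loading probabilities sum to $\lesssim B/k\le N^{-\alpha}$. Apply (3) and sum over the endpoints of the window. Whp Y stays below M for $N^{(\alpha-\eta)M}+M$ steps. But $Y\ge M$ at most M steps after learning is complete. This proves the lower bound in case 3. ∎

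### E. Comparison of the mechanisms

It remains to prove the upper bound in (B). Fix pairwise disjoint solutions of all patterns. Call a non-output neuron on them *aligned* if its pointer follows its solution. A wrong open pattern exposes the first unaligned neuron of its solution.

In cases 1 and 2, the next event aligns such a neuron and changes nothing else with probability at least $\theta/k\ge k^{-T}$. In case 3, the next wrong trial redraws an unaligned neuron. With probability at least $k^{-T}$ it aligns every non-output neuron of the chosen solutions that it redraws.

From any state, learning is therefore complete within MT events with probability at least $k^{-MT^2}\ge N^{-4TM/3}$. The mean number of trials between events is $\lesssim1/q$; in cases 1 and 2 this follows from the proof of Lemma 3. Hence $\langle T_{\rm FPT}\rangle\lesssim N^{4TM/3}/q$ on our network, and Markov's inequality completes the proof of the theorem. ∎

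With $\Theta=3$ and $\tau=9\ln N$, the learning times compare as follows.

| | ASM I (random) | ASM III (staged, random) | ASM II (staged, cyclic) |
|---|---|---|---|
| Chialvo–Bak rule | $\ge N^{(\alpha-\eta)M}$ | $\ge N^{(\alpha-\eta)M}$ | $\ge N^{(\alpha-\eta)M}$ |
| Counter rule | $\ge N^{(\alpha-\eta)M}$ | $\ge N^{(\alpha-\eta)M}$ | $\le N^{18}$ |

In the five slow entries, $\ln T_{\rm FPT}$ is of exact order $M\ln N$. Within $N^{18}$ trials, the counter rule with ASM II solves the task for every $2\le M\le N^\varepsilon$. In this range each other entry fails as soon as M exceeds the constant $18/\alpha$.

The proofs locate the cause. In a cyclic order, a neuron on a learned trajectory never takes part in two failures without a success in between, so its counter stays low. In a random order, short runs of failures saturate the counter. Raising $\tau$ does not help then, because it also slows the departure of the interfering trajectory. This is the cancellation of q in Lemma 3.

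## IV. Conclusions

The dependence on action selection reported in [7] can separate polynomial from exponential learning time. Among the combinations studied, fast learning requires both the neuron counters and the regular order. The comparison with ASM III shows that introducing patterns gradually does not suffice. Case 2 shows that, for large fixed M, the bound in (A) requires $\tau$ to grow at least logarithmically.

The theorem is asymptotic and makes no numerical prediction for $N=200$ and $k=10$. The exponent 18 has not been optimized. The proofs use the conventions of Section II. In particular, Lemma 1 needs $\delta$ to be uniform on $[0,w]$, and part (A) needs complete sweeps and counters that are read before they are updated. We have not proved the separation for uniform depressions that are independent of the weight, or for delays longer than the shortest feasible one.

## References

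[1] D. R. Chialvo and P. Bak, *Learning from mistakes*, Neuroscience **90**, 1137 (1999).

[2] P. Bak and D. R. Chialvo, *Adaptive learning by extremal dynamics and negative feedback*, Phys. Rev. E **63**, 031912 (2001).

[3] J. Wakeling, *Order-disorder transition in the Chialvo–Bak "minibrain" controlled by network geometry*, arXiv:cond-mat/0204562.

[4] K. Klemm, S. Bornholdt and H. G. Schuster, *Beyond Hebb: exclusive-OR and biological learning*, Phys. Rev. Lett. **84**, 3013 (2000).

[5] R. J. C. Bosman, W. A. van Leeuwen and B. Wemmenhove, *Combining Hebbian and reinforcement learning in a minibrain model*, arXiv:cond-mat/0301627.

[6] F. Emmert-Streib, *A novel stochastic Hebb-like learning rule for neural networks*, arXiv:cond-mat/0307666.

[7] F. Emmert-Streib, *Bidirectional communication in neural networks moderated by a Hebb-like learning rule*, arXiv:cond-mat/0307667.

[8] D. J. Watts and S. H. Strogatz, *Collective dynamics of "small-world" networks*, Nature **393**, 440 (1998).

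[9] E. Cornacchia and E. Mossel, *A mathematical model for curriculum learning for parities*, arXiv:2301.13833.

[10] E. Abbe, E. Cornacchia and A. Lotfi, *Provable advantage of curriculum learning on parity targets with mixed inputs*, arXiv:2306.16921.

[11] I. Evron, E. Moroshko, R. Ward, N. Srebro and D. Soudry, *How catastrophic can catastrophic forgetting be in linear regression?*, arXiv:2205.09588.

[12] C. Dai, N. Roongjirarat and F. Ye, *Beyond class marginals: bounding rehearsal gaps without freezing class co-occurrence*, arXiv:2609.25735.
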